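\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\newcommand{\Zz}{\mathfrak{Op}^{\mathrm{Zzz}}}
\newcommand{\Sp}{\mathfrak{Sp}}
\newcommand{\Rad}{\mathfrak{Rad}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\crho}{\check{\rho}}
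\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\adj}{\mathrm{ad}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Dor}{Dor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Flatness and the TQFT for dormant opers]{Flatness and the topological quantum field theory for dormant opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wakabayashi's theorem that the moduli stacks of dormant $G$-opers define a semisimple $2$d TQFT. The proof applies to every semisimple group $G$ whose Coxeter number is less than the characteristic. Its main step is the flatness of the moduli stack over the stack of stable curves, which we deduce from the horizontality of the $p$-curvature and Riemann--Roch. Flatness replaces the generic \'etaleness on which the original proof rests. We also show that generic \'etaleness, as originally stated, fails for $\mathrm{PGL}_3$ in characteristic $17$.
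\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper gives a simpler proof of the main theorem of \cite{W}, namely its Theorem B. That theorem organizes the enumeration of {\it dormant $G$-opers}, i.e., $G$-opers of $p$-curvature zero on curves in characteristic $p$, into a semisimple two-dimensional topological quantum field theory ($2$d TQFT). We first recall the objects involved, then state the results and compare the argument with earlier ones.

\subsection*{0.1}
Let $k$ be an algebraically closed field of characteristic $p$, and $G$ a semisimple group over $k$ with center $Z$. Let $h$ be the largest Coxeter number of a simple factor of $G$. Our only hypothesis is
\[ p>h. \]
It follows from each of the conditions $(*)_G$ and $(**)_G$ of \cite{W}. The latter, under which the TQFT is constructed there, restricts $G$ to type $A_n$ (with $p>2n+2$ or $(n,p)=(1,3)$), type $B_n$ (with $p>4n+2$), or type $C_n$ (with $p>4n$).

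For $2g-2+r>0$, let $\Zz_{G,g,r}$ be the stack of $r$-pointed stable curves of genus $g$ equipped with a dormant faithful twisted $G$-oper, called a {\it $G$-do'per} in \cite{W}. The definitions are recalled in \S\ref{ss:normal} and \S\ref{ss:lift}. Write $\pi:\Zz_{G,g,r}\to\Mbar_{g,r}$ for the projection.

\begin{intthm}[cf.\ \S\ref{ss:vir}]\label{A}
The stack $\Zz_{G,g,r}$ is a nonempty proper Deligne--Mumford stack, and a local complete intersection of pure dimension $3g-3+r$. The morphism $\pi$ is finite and flat. A $G$-do'per on a fixed smooth pointed curve has automorphism group $Z$. The stack $\Zz_{G,g,r}$ has a perfect obstruction theory of virtual dimension $3g-3+r$, and the virtual class of every such theory is the ordinary fundamental class.
\end{intthm}

This contains \cite[Theorem A(i)]{W} and the assertion on stabilizers in \cite[Theorem A(ii)]{W}. (Those are stated over a perfect field, to which the above properties descend from the algebraic closure.)

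\subsection*{0.2}
At each marked point a $G$-do'per has a {\it radius}. It lies in a finite set $\Delta$, which has an involution $a\mapsto a^\vee$ and a distinguished element $\beps$. The radii are recorded by morphisms $\mathrm{ev}_i$ from $\Zz_{G,g,r}$ to a stack $\Rad$, a disjoint union of classifying stacks of finite groups indexed by $\Delta$. For a prime $l\ne p$, the space $\mcV:=H^*(\Rad,\Ql)$ therefore has a basis $\{e_a\}_{a\in\Delta}$ formed by the units of the components. Following \cite{W}, define $\Lambda_{G,g,r}:\mcV^{\otimes r}\to H^*(\Mbar_{g,r},\Ql)$ and a pairing $\eta$ on $\mcV$ by
\begin{align*}
\Lambda_{G,g,r}(v_1\otimes\dots\otimes v_r)&:=\pi_*\Bigl(\prod_{i=1}^r\mathrm{ev}_i^*(v_i)\cap[\Zz_{G,g,r}]^{\mathrm{vir}}\Bigr),\\
\eta(v_1,v_2)&:=\Lambda_{G,0,3}(v_1\otimes v_2\otimes e_{\beps}).
\end{align*}
Here Tate twists, the cycle map and Poincar\'e duality on $\Mbar_{g,r}$ are understood.

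\begin{intthm}[cf.\ \S\ref{ss:tqft}]\label{B}
The data $(\mcV,\eta,e_{\beps},\{\Lambda_{G,g,r}\})$ form a cohomological field theory with flat identity which takes values in $H^0$, that is, a $2$d TQFT over $\Ql$. Its Frobenius algebra is semisimple. The number $\Lambda_{G,g,r}(e_{a_1}\otimes\dots\otimes e_{a_r})$ is the degree over $\Mbar_{g,r}$ of the stack of $G$-do'pers of radii $(a_1,\dots,a_r)$.
\end{intthm}

\subsection*{0.3}
The proof in \cite{W} builds on the monograph \cite{W0}. It uses the deformation theory of connections to construct the virtual class. It uses generic \'etaleness \cite[Theorem G]{W0} to evaluate that class and to factorize generic degrees; this is the source of the restriction $(**)_G$. Finally, it handles the center by gluing spin structures on twisted curves and computing ramification along the boundary. Among later works, \cite{W2} treats opers of higher level, and \cite{W3} approaches type $D$ again through generic \'etaleness.

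Our argument runs as follows. For adjoint $G$, all opers form a smooth family of some relative dimension $N$ over $\Mbar_{g,r}$. The $p$-curvature is a {\it horizontal} section of a bundle with connection, and at a dormant oper the horizontal sections span at most $N$ dimensions. So dormancy is locally given by $N$ equations. As the dormant locus is finite over $\Mbar_{g,r}$, it is flat. Its degree can then be computed on any single curve, smooth or nodal, and this gives the gluing axioms. The center contributes an explicit factor, $|Z|^{2g-1}$ or $0$, which is computed on a smooth curve.

No result of \cite{W} or \cite{W0} is used. Besides standard facts on curves, local algebra and cycle classes, the inputs are Kostant's section, Cartier descent and, only when $Z\ne1$, the basic theorems on twisted stable maps.

Several ideas are borrowed. For $\mathrm{PGL}_2$, finite flatness and gluing along radii are due to Mochizuki \cite[Chap.\,II]{Mo}, and gluing was extended to all $G$ in \cite[\S7]{W0}. The normal form is that of Drinfeld and Sokolov \cite{DS}. Finiteness is known from \cite{JP}, \cite[Theorem C]{W0} and the appendix to \cite{BT}; our proof is a valuative form of the degeneration to Higgs fields used in the last two. The number $N$ already appears as the rank of the obstruction bundle in \cite[\S4]{W}. The separation of the center and the statement of Proposition \ref{tail} come from \cite{W}. The positivity argument for semisimplicity is the usual one for fusion rings (see \cite{Be}, \cite{W}).

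\subsection*{0.4}
One clause of the first two theorems of \cite{W} is not recovered above, namely the generic \'etaleness of $\pi$ asserted in Theorem A(ii) there. That clause is false as stated.

\begin{intthm}[cf.\ \S\ref{s:example}]\label{C}
Let $p=17$ and $G=\mathrm{PGL}_3$, so that $(**)_G$ holds. The finite $k$-scheme $\Zz_{G,0,3}$ is not reduced. For every $r\ge3$, the stack $\Zz_{G,0,r}$ fails to be generically \'etale over $\Mbar_{0,r}$.
\end{intthm}

The example applies equally to \cite[Theorem G]{W0} in the form in which it is used in \cite{W}. Thus the TQFT counts do'pers {\it with multiplicity}. We make no claim about generic \'etaleness in positive genus.

\subsection*{Notation and Conventions}
A morphism of Deligne--Mumford stacks is called finite if it is proper and quasi-finite; it need not be representable. For a pointed nodal curve $X/S$ with divisor of markings $D$, put $\omega:=\omega_{X/S}(D)$. All connections are relative to $S$ and logarithmic, i.e., $\omega$-valued. A {\bf frame} is a local generator $\partial$ of $\omega^{-1}$, viewed as a derivation. It is {\bf standard} if it is dual to $dt/t$, where $t$ is an equation of a marking, a branch coordinate at a node, or an invertible \'etale coordinate. Standard frames exist \'etale locally and satisfy $\partial^p=\partial$. The line bundle $\omega^p$ carries the connection for which $p$-th powers are horizontal.

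\section{Opers in normal form}

This section describes opers by local coordinates and determines the possible radii of dormant ones. Until the end of \S\ref{s:fact}, the group $G$ is {\it adjoint}.

\subsection{Lie algebras}
Fix a Borel subgroup $B=TU$, with Lie algebra $\mfb=\mft\oplus\mfu\subset\mfg$. Let $\crho:\mathbb{G}_m\to T$ be the sum of the fundamental coweights; we also write $\crho$ for its derivative in $\mft$. It defines the grading by height, $\mfg=\bigoplus_{|j|<h}\mfg_j$. Let $f=\sum_\alpha f_\alpha\in\mfg_{-1}$ be a sum of generators of the negative simple root spaces, and let $\chi:\mfg\to\mfc=\mft/W$ be the adjoint quotient.

Since $p>h$, the prime $p$ is very good for $G$. Hence $\ad$ is injective, and the following facts hold (see \cite[\S2.2, Lemma 3.1.2, Remark 3.1.4, Theorem 3.2.2]{Ri}).
\begin{itemize}
\item[(L1)] There is a $G$-equivariant isomorphism $\mfg\cong\mfg^*$.
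\item[(L2)] The map $\ad f:\mfg_j\to\mfg_{j-1}$ is injective for $j\ge0$. (For $j=0$ this says that the simple roots span $\mft^*$.)
\item[(L3)] Choose complements $\mfg_j=V_j\oplus[f,\mfg_{j+1}]$ for $j\geq 0$, and put $V=\bigoplus V_j$. Then $\chi:f+V\to\mfc$ is an isomorphism. The centralizer in $\mfg$ of any element of $f+\mfb$ has dimension $\dim\mft$.
\end{itemize}
By (L2), we have $V_0=0$ and
\begin{equation}\label{lef}
\mfg_i=\bigoplus_{j\ge i}(\ad f)^{j-i}V_j\cong\bigoplus_{j\ge i}V_j\qquad(i\ge0).
\end{equation}
In particular, $\sum(j+1)\dim V_j=\dim\mfb$ and $\sum(2j+1)\dim V_j=\dim\mfg$.

Let $\rho\mapsto\rho^\vee$ be the involution of $\mfc$ induced by $-1$ on $\mfg$. Let $\Delta_\adj\subset\mfc$ be the image of the regular elements of $\mft(\Fp)$, regarded as a reduced scheme. It contains $\varepsilon:=\chi(-\crho)$, because $p>h$. Conjugating by $\crho(\lambda)$ and letting $\lambda\to\infty$ shows that $\chi(f+s)=\chi(s)$ for $s\in\mft$.

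\subsection{The normal form}\label{ss:normal}
An {\bf oper} on $X/S$ is a $B$-bundle together with a connection $\nabla$ on the induced $G$-bundle $\mcE$, such that in local trivializations of the $B$-bundle
\[ \nabla_\partial=\partial+\sum_\alpha c_\alpha f_\alpha+b,\qquad c_\alpha\in\mcO^\times,\quad b\in\mfb\otimes\mcO. \]
A change of trivialization $\gamma$ sends $\partial+y$ to $\partial+\mathrm{Ad}(\gamma)y-(\partial\gamma)\gamma^{-1}$. As $G$ is adjoint, we can arrange that all $c_\alpha=1$, and this determines the trivialization up to $U$.

\begin{lemma}\label{DS}
Let $A$ be a $k$-algebra with a $k$-derivation $\partial$, and let $s\in\mft$. For every $b\in\mfb\otimes A$, a unique element of $U(A)$ carries $\partial+f+b$ to the form $\partial+f+s+u$ with $u\in V\otimes A$. The component $u_j$ is the projection of $b_j$ to $V_j\otimes A$ plus a term depending only on $b_0,\dots,b_{j-1}$.
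\end{lemma}

\begin{proof}
Let $U_i$ be generated by the root subgroups of height $\ge i$, so that $U_i/U_{i+1}\cong\mfg_i$. An element of $U_{j+1}(A)$ with class $y\in\mfg_{j+1}\otimes A$ preserves the components of degree $<j$ and adds $[y,f]$ in degree $j$. By (L2), exactly one $y$ puts the component of degree $j$ in the required form. Induction on $j$ gives existence and uniqueness. The transformations applied before step $j$ depend only on $b_0,\dots,b_{j-1}$, and so does the amount by which they alter the component of degree $j$. This gives the last assertion.
\end{proof}

Thus opers have no nontrivial automorphisms, and on a chart with a frame $\partial$ they correspond bijectively to their {\bf normal forms} $\partial+f+u$, where $u\in V\otimes\mcO$. To pass to another frame $\partial'=a\partial$, multiply by $a$ and apply $\crho(a)$. The result is
\begin{equation}\label{change}
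\partial'+f-(\partial a)\crho+\sum_j a^{j+1}u_j .
\end{equation}
It follows that the $T$-bundle of an oper is canonically $\crho_*\omega$. Hence the adjoint bundle $\mfg_\mcE$ has a decreasing filtration with graded pieces $\mfg_j\otimes\omega^j$.

\begin{prop}\label{smooth}
If $q:X\to S$ is an $r$-pointed stable curve of genus $g$, the functor of opers on $X/S$ is represented by a smooth affine $S$-scheme $\Op(X)$ of relative dimension
\[ N:=(g-1)\dim\mfg+r\dim\mfb. \]
\end{prop}

\begin{proof}
By \eqref{change} and Lemma \ref{DS}, a change of frame replaces $u_j$ by $a^{j+1}u_j$ plus a term depending only on $a,u_1,\dots,u_{j-1}$. So the truncations $(u_1,\dots,u_j)$ form a sheaf on $X$, which is a torsor under $V_j\otimes\omega^{j+1}$ over the preceding such sheaf. For $j\ge1$, stability and duality give $H^1(\omega^{j+1})=0$ on every fiber. Hence $\Op(X)\to S$ is a tower of torsors under the vector bundles $V_j\otimes q_*\omega^{j+1}$. The rank of $q_*\omega^{j+1}$ is $(2j+1)(g-1)+(j+1)r$, and the total is $N$.
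\end{proof}

\subsection{Dormancy and radii}
We let $\nabla$ act on $\mfg_\mcE$. The {\bf $p$-curvature} is the section $\psi$ of $\mfg_\mcE\otimes\omega^p$ such that $\ad\psi(\partial)=\nabla_\partial^p-\nabla_{\partial^p}$. In a standard frame this operator is $\nabla_\partial^p-\nabla_\partial$, which commutes with $\nabla_\partial$. Therefore
\begin{equation}\label{hor}
\nabla\psi=0.
\end{equation}
The oper is {\bf dormant} if $\psi=0$. We write $\Dor(X)$ for the functor of dormant opers.

Let $\partial+f+u$ be the normal form in a standard frame at a marking $x$. The {\bf residue} at $x$ is $\mu=f+u(x)$, and the {\bf radius} is $\chi(\mu)$. The value of $\psi$ at $x$ is $\mu^{[p]}-\mu$.

\begin{lemma}\label{radii}
The map $\chi$ identifies the closed subscheme $\{\mu^{[p]}=\mu\}$ of $f+V$ with the reduced scheme $\Delta_\adj$. Its points are conjugate to regular elements of $\mft(\Fp)$.
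\end{lemma}

\begin{proof}
An invariant polynomial $P$ defined over $\Fp$ satisfies $P(y^{[p]})=P(y)^p$, since this holds on $\mft$ and the conjugates of $\mft$ are dense. So $P^p=P$ on our subscheme, which is therefore finite and reduced by (L3). A point $\mu$ with $\mu^{[p]}=\mu$ is semisimple, hence conjugate to an element of $\mft(\Fp)$, and it is regular by (L3). Conversely, suppose $\chi(\mu)=\chi(s)$ with $s\in\mft(\Fp)$ regular. After conjugation the semisimple part of $\mu$ is $s$. The nilpotent part then lies in the centralizer $\mft$ of $s$, so it vanishes, and $\mu^{[p]}=\mu$.
\end{proof}

Consequently, $\Dor(X)$ is the disjoint union of the open and closed subfunctors $\Dor(X;\vec\rho\,)$ of dormant opers with radii $\vec\rho\in\Delta_\adj^r$.

\section{Finite flatness of the dormant locus}

In this section we bound the dimension of the dormant locus and then the number of its equations. Let $q:X\to S$ be an $r$-pointed stable curve of genus $g$. We also write $q$ for its base change to $\Op(X)$, which carries the universal oper. Since $p>h$, the graded pieces $\mfg_j\otimes\omega^{p+j}$ of $\mfg_\mcE\otimes\omega^p$ have $p+j\ge2$, so they have no $H^1$ on fibers. Hence
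\[ \mcF:=q_*(\mfg_\mcE\otimes\omega^p),\qquad\mcF':=q_*(\mfg_\mcE\otimes\omega^{p+1}) \]
are vector bundles on $\Op(X)$ whose formation commutes with base change. The functor $\Dor(X)$ is represented by the zero scheme of the section $\psi$ of $\mcF$.

\subsection{Finiteness}

\begin{prop}\label{finite}
The morphism $\Dor(X)\to S$ is finite.
\end{prop}

\begin{proof}
It is affine and of finite type, so it suffices to check the valuative criterion of properness. Let $S=\Spec R$ for a discrete valuation ring $R$ with uniformizer $\varpi$, and take a dormant oper on the generic fiber. On an \'etale chart $\Spec A$ of $X$ with a standard frame, its normal form has $u\in V\otimes A[1/\varpi]$. We show that $u\in V\otimes A$. As $X$ is flat over $R$, these local extensions then glue and remain dormant.

Suppose otherwise. Let $m_j\ge0$ be minimal with $\varpi^{m_j}u_j\in V_j\otimes A$, and put $m=\max_j m_j/(j+1)>0$. Adjoin a root of $\varpi$ to $R$, so that $\lambda=\varpi^m$ makes sense; this does not change the special fiber. Then $u':=\sum\lambda^{j+1}u_j$ is integral, and its restriction $\bar u'$ to the special fiber is nonzero. By \eqref{change}, $\lambda\nabla_\partial$ is conjugate to $\nabla':=\lambda\partial+\ad(f+u')$. Dormancy gives $(\nabla')^p=\lambda^{p-1}\nabla'$, so $(\ad(f+\bar u'))^p=0$. At each geometric point of the special fiber, $f+\bar u'$ is thus nilpotent. So $\chi(f+\bar u')=\chi(f)$ there, and $\bar u'$ vanishes at that point by (L3). The special fiber is reduced, whence $\bar u'=0$, a contradiction.
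\end{proof}

\subsection{Horizontal sections}

\begin{lemma}\label{count}
Let $S=\Spec k$. For a dormant oper on $X$, the horizontal global sections of $\mfg_\mcE\otimes\omega^p$ form a space of dimension at most $N$.
\end{lemma}

\begin{proof}
Let $Y$ be a component of the normalization of $X$, of genus $g_Y$. Let $D$ be its divisor of points lying over markings and nodes, and $n=\deg D$. The pull-back of $\omega$ is $\Omega_Y(D)$, which has positive degree.

First, {\it $\mfg_\mcE$ has no nonzero horizontal section on $Y$}. Indeed, such a section would have a nonzero leading term $y\in H^0(Y,\mfg_j\otimes\omega^j)$. Positivity forces $j\ge0$, and horizontality gives $[f,y]=0$. This contradicts (L2).

Let $F:Y\to Y'$ be the relative Frobenius, and let $D'$, $\omega'$ be the twists of $D$, $\omega$, so that $F^*D'=pD$ and $F^*\omega'=\omega^p$. The horizontal sections of $\mfg_\mcE(-D)$ form a vector bundle $\mcK$ on $Y'$. By Cartier descent \cite[Theorem 5.1]{Ka}, the map $F^*\mcK\to\mfg_\mcE$ is an isomorphism away from $D$.

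At a point of $D$ with coordinate $t$, the operator $\Theta=\nabla_{t\partial_t}$ satisfies $\Theta^p=\Theta$. So the stalk of $\mfg_\mcE$ is the sum of its eigenspaces, and it has an $\mcO$-basis $\{y_i\}$ with $\Theta y_i=-a_iy_i$ for integers $1\le a_i\le p$. The sections $t^{a_i}y_i$ form a basis of $\mcK$. The $-a_i$ are the eigenvalues of $\ad\mu$, where $\mu$ is the residue. By Lemma \ref{radii}, $\dim\mft$ of the $a_i$ equal $p$, and the others fall into $\dim\mfu$ pairs with sum $p$. Thus $\sum a_i=p\dim\mfb$. Since $\deg\mfg_\mcE=0$, we obtain
\[ \deg\mcK=-n\dim\mfb,\qquad\mfg_\mcE(-pD)\subset F^*\mcK. \]
Dualizing the inclusion and using (L1) gives a horizontal embedding $F^*(\mcK^\vee(-D'))\subset\mfg_\mcE$. Hence $H^0(\mcK^\vee(-D'))=0$ by the first step, and $H^1(\mcK\otimes\omega')=0$ by Serre duality. By Riemann--Roch,
\[ h^0(\mcK\otimes\omega')=-n\dim\mfb+(g_Y-1+n)\dim\mfg=(g_Y-1)\dim\mfg+n\dim\mfu. \]
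This is the dimension of the space of horizontal sections of $\mfg_\mcE\otimes\omega^p$ on $Y$ that vanish on $D$.

Now let $X$ have $e$ nodes, so that $\sum_Y(g_Y-1)=g-1-e$ and $\sum_Y n=r+2e$. At each of the $r+e$ markings and nodes, the value of a horizontal section lies in the centralizer of the residue, which has dimension $\dim\mft$. The dimension in question is therefore at most
\[ (g-1-e)\dim\mfg+(r+2e)\dim\mfu+(r+e)\dim\mft=N.\qedhere \]
\end{proof}

\subsection{Flatness}

\begin{thm}\label{flat}
For adjoint $G$, the stack of dormant opers is finite and flat over $\Mbar_{g,r}$. In the stack of all opers it is locally defined by a regular sequence of length $N$.
\end{thm}

\begin{proof}
Let $S\to\Mbar_{g,r}$ be an \'etale chart, and $y$ a closed point of $\Dor(X)$. The connection gives a linear map $\nabla:\mcF\to\mcF'$ of vector bundles on $\Op(X)$. Near $y$, choose a splitting $\mcF=\mcF_0\oplus\mcF_1$ such that the fiber $\mcF_0(y)$ is the kernel of $\nabla(y)$. By Lemma \ref{count}, $\mcF_0$ has rank at most $N$. The restriction $\nabla|_{\mcF_1}$ is injective on the fiber at $y$, so it has a left inverse $\tau$ near $y$. Write $\psi=\psi_0+\psi_1$. By \eqref{hor},
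\[ \psi_1=-\tau\nabla\psi_0. \]
Hence $\Dor(X)$ is defined near $y$ by $\psi_0=0$, that is, by at most $N$ equations.

The scheme $\Op(X)$ is regular of dimension $\dim S+N$, while $\dim\Dor(X)\le\dim S$ by Proposition \ref{finite}. So there are exactly $N$ equations, they form a regular sequence, and $\Dor(X)$ is Cohen--Macaulay of dimension $\dim S$ at $y$. A finite morphism from a Cohen--Macaulay scheme to a regular scheme, both of the same pure dimension, is flat \cite[Theorem 23.1]{Ma}.
\end{proof}

\section{Factorization of the degrees}\label{s:fact}

As $\Mbar_{g,r}$ is connected, Theorem \ref{flat} shows that the integer
\[ n_g(\vec\rho\,):=\operatorname{length}\Dor(X;\vec\rho\,)\qquad(\vec\rho\in\Delta_\adj^r) \]
is the same for {\it all} $r$-pointed stable curves $X$ of genus $g$ over $k$. In this section we derive relations among these integers by choosing convenient curves.

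Relabeling the markings shows that $n_g$ is symmetric in its arguments. The automorphism of $G$ which preserves $(B,T,f)$ and acts on $\mft$ by $-w_0$, with $w_0$ the longest element of $W$, induces $\rho\mapsto\rho^\vee$ on $\mfc$. Transporting opers by it gives
\begin{equation}\label{dual}
n_g(\rho_1^\vee,\dots,\rho_r^\vee)=n_g(\rho_1,\dots,\rho_r).
\end{equation}

\subsection{Gluing}

\begin{prop}\label{glue}
Whenever all terms are in the stable range,
\begin{align*}
n_{g_1+g_2}(\vec\rho_1,\vec\rho_2)&=\sum_{\rho\in\Delta_\adj}n_{g_1}(\vec\rho_1,\rho)\,n_{g_2}(\rho^\vee,\vec\rho_2),\\
n_{g+1}(\vec\rho\,)&=\sum_{\rho\in\Delta_\adj}n_g(\vec\rho,\rho,\rho^\vee).
\end{align*}
\end{prop}

\begin{proof}
Let $X$ be obtained from a smooth, possibly disconnected, pointed curve $\widetilde X$ by identifying two markings $x$ and $x'$. We work with families over an arbitrary $k$-algebra. Choose a generator of $\omega$ near the node with residue $1$ at $x$; it has residue $-1$ at $x'$. In the dual frame, a normal form on $X$ is the same as a normal form $\partial+f+u$ on $\widetilde X$ with $u(x)=u(x')$. The radii at $x$ and $x'$ are $\chi(f+u(x))$ and $\chi(f+u(x'))^\vee$. By (L3), the condition $u(x)=u(x')$ says exactly that these radii are exchanged by $\vee$. The $p$-curvature vanishes on $X$ if and only if it vanishes on $\widetilde X$. So there is an isomorphism of schemes
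\[ \Dor(X;\vec\rho\,)\cong\coprod_{\rho\in\Delta_\adj}\Dor(\widetilde X;\vec\rho,\rho,\rho^\vee). \]
Taking lengths gives both formulas.
\end{proof}

\subsection{Forgetting a marked point}

\begin{prop}\label{tail}
Let $X$ be a smooth pointed curve over $k$, not necessarily stable, and let $X^+$ be obtained by marking one more point $x$. Then $\Dor(X^+;\vec\rho,\varepsilon)\cong\Dor(X;\vec\rho\,)$. Consequently,
\[ n_g(\vec\rho,\varepsilon)=n_g(\vec\rho\,)\quad(2g-2+r>0),\qquad
n_0(\rho_1,\rho_2,\varepsilon)=\begin{cases}1&\text{if }\rho_2=\rho_1^\vee,\\0&\text{otherwise.}\end{cases} \]
\end{prop}

\begin{proof}
Let $R$ be a $k$-algebra, and consider a dormant oper on $(X\setminus x)_R$. Let $t$ be a coordinate at $x$, and $\partial_t+f+v$ the normal form, expanded with $v\in V\otimes R((t))$. An extension of the oper to $X$ or to $X^+$ is unique and dormant if it exists. The oper extends to $X$ if and only if $v$ has no pole.

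By \eqref{change}, in the frame $t\partial_t$ the oper is $t\partial_t+f-\crho+u$ with $u_j=t^{j+1}v_j$. By Lemma \ref{DS} with $s=-\crho$, it extends to $X^+$ if and only if $u$ has no pole. Its radius is then $\chi(f-\crho+u(0))$. Lemma \ref{DS} with $\partial=0$ and (L3) show that $\chi$ is injective on the $R$-points of $f-\crho+V$. So the radius is $\varepsilon=\chi(f-\crho)$ if and only if $u(0)=0$. It remains to prove that {\it if each $v_j$ has a pole of order at most $j$, then $v$ has no pole}.

Give $t^n\mfg_j\otimes R$ the weight $n+j$. The operator $\nabla_0=\partial_t+\ad f$ has weight $-1$, and every term of $v$ has weight $\ge0$. Write $v=v^++v^-$, where $v^-$ is the polar part, and suppose that $v^-\ne0$. Let
\[ y=\sum_{m\geq 1}t^{-m}y_m\ne0,\qquad y_m\in V_{w+m}\otimes R, \]
be its component of lowest weight $w\geq 0$; only indices $m<h$ occur. Expand the identity
\[ (\nabla_0+\ad v^++\ad v^-)^p=0. \]
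The words not involving $v^-$ add up to the $p$-curvature of $\nabla_0+\ad v^+$, which has no pole. The remaining words have weight at least $w-p+1$, and their component of that weight is
\[ \sum_{i=0}^{p-1}\nabla_0^i\,(\ad y)\,\nabla_0^{p-1-i}=\ad(\nabla_0^{p-1}y). \]
Here we used $\binom{p-1}{i}\equiv(-1)^i$. Thus $\nabla_0^{p-1}y$ has no pole. Its coefficient of $t^{-p}$ is
\[ \sum_m(-1)^{p-m}\binom{p-1}{m-1}\,m(m+1)\cdots(p-1)\,(\ad f)^{m-1}y_m. \]
The scalars are nonzero modulo $p$. By \eqref{lef} with $i=w+1$, all $y_m$ vanish, a contradiction. This proves the isomorphism and the first formula.

For the second, take $X=(\mathbb{P}^1;0,\infty)$, on which $t\partial_t$ is a global frame. The opers on $X_R$ are $t\partial_t+\mu$ with $\mu\in f+V\otimes R$. Such an oper has radii $(\chi(\mu),\chi(\mu)^\vee)$ and $p$-curvature $\mu^{[p]}-\mu$. Now apply Lemma \ref{radii}.
\end{proof}

\section{The $2$d TQFT of do'pers}

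We now let $G$ be any semisimple group with $p>h$, and prove Theorems \ref{A} and \ref{B}. The center $Z$ has order prime to $p$. The preceding sections apply to $G_\adj=G/Z$, with its subgroups $B_\adj=B/Z$ and $T_\adj=T/Z$.

\subsection{The contribution of the center}\label{ss:lift}
Let $X/S$ be a pointed stable curve. A {\bf $G$-do'per} on $X$ consists of a balanced twisted curve $\gamma:\mathfrak X\to X$ with coarse pointed curve $X$, and a $B$-bundle on $\mathfrak X$ with a connection on the induced $G$-bundle. One requires that the induced $G_\adj$-object be a dormant oper, and that the morphism $\mathfrak X\to\mcB T$ classifying the induced $T$-bundle be representable.

Let $\Sp_{g,r}$ classify the twisted curves $\mathfrak X\to X$ equipped with a lift of the $T_\adj$-bundle $\gamma^*\crho_*\omega$ to a $T$-bundle whose classifying morphism is representable. Then
\begin{equation}\label{product}
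\Zz_{G,g,r}\cong\Zz_{G_\adj,g,r}\times_{\Mbar_{g,r}}\Sp_{g,r},
\end{equation}
where the first factor is the stack of Theorem \ref{flat}. Indeed, the logarithmic cotangent bundle of $\mathfrak X$ is $\gamma^*\omega$, and $\gamma_*\mcO_{\mathfrak X}=\mcO_X$. So by the normal form, dormant $G_\adj$-opers on $\mathfrak X$ and on $X$ are the same. Since $B=B_\adj\times_{T_\adj}T$, lifting the $B_\adj$-bundle amounts to lifting its $T_\adj$-bundle. The connection lifts uniquely, because $G\to G_\adj$ is \'etale.

The stabilizer $\mu_n$ of the $i$-th marking acts on the $T$-bundle through an injection $\kappa_i:\mu_n\to Z$, which is locally constant on $\Sp_{g,r}$. Let $A$ be the set of all injections $\mu_n\to Z$, for varying $n$. Choose coordinates on the two tori in which $T\to T_\adj$ is $(z_j)\mapsto(z_j^{m_j})$, and write $\crho=(b_j)$ in these coordinates. We identify $A$ with the group $\bigoplus_j\mathbb{Z}/m_j$ of order $|Z|$: an element $(c_j)$ of order $n$ corresponds to $\zeta\mapsto(\zeta^{nc_j/m_j})$. Let $\delta\in A$ be the class of $(b_j)$. The cocharacter $2\crho$ is the sum of the positive coroots, so it lifts to $T$, and $2\delta=0$.

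The {\bf radius} of a $G$-do'per at the $i$-th marking is the pair $(\rho_i,\kappa_i)$, where $\rho_i$ is the radius of the adjoint oper. The objects of the Introduction are
\[ \Delta=\Delta_\adj\times A,\qquad(\rho,\kappa)^\vee=(\rho^\vee,-\kappa),\qquad\beps=(\varepsilon,\delta). \]
The stack $\Rad$ is the rigidified cyclotomic inertia stack \cite[\S3]{AGV} of $\Delta_\adj\times\mcB Z$, namely $\coprod_{(\rho,\kappa)\in\Delta}\mcB(Z/\operatorname{Im}\kappa)$. The morphism $\mathrm{ev}_i$ sends a do'per to the component indexed by its $i$-th radius.

\begin{prop}\label{spin}
The stack $\Sp_{g,r}$ is a smooth Deligne--Mumford stack, finite and flat over $\Mbar_{g,r}$. Its objects over a fixed smooth curve have automorphism group $Z$. The part with invariants $\vec\kappa\in A^r$ has degree
\[ s_g(\vec\kappa)=\begin{cases}|Z|^{2g-1}&\text{if }\sum_i(\kappa_i-\delta)=0,\\0&\text{otherwise.}\end{cases} \]
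\end{prop}

\begin{proof}
We follow the construction of twisted spin curves in \cite{AJ}, which rests on two general theorems.
\begin{itemize}
\item[(a)] Let $\mathcal G$ be a proper tame Deligne--Mumford stack over a noetherian scheme, with projective coarse space. The stack of balanced twisted stable maps to $\mathcal G$ is proper, quasi-finite and of Deligne--Mumford type over the stack of stable maps to the coarse space \cite[Theorem 1.4.1 and \S8.1]{AV}.
\item[(b)] The stack $\mathfrak M^{\mathrm{tw}}$ of balanced twisted curves with coarse curve in $\Mbar_{g,r}$ is smooth. In suitable local coordinates, its map to $\Mbar_{g,r}$ raises the smoothing parameter of each node to the order of the stabilizer there, and preserves the other coordinates \cite[\S1]{Ol}. In particular, this map is flat, and it is \'etale over the locus of smooth curves.
\end{itemize}
Over an \'etale chart $S$ of $\Mbar_{g,r}$, the lifts of $\crho_*\omega$ form a $Z$-gerbe $\mathcal G=X\times_{\mcB T_\adj}\mcB T$ over $X$. The restriction of $\Sp_{g,r}$ to $S$ is the fiber of the morphism in (a) over the stable map $\mathrm{id}_X$. So $\Sp_{g,r}$ is Deligne--Mumford and finite over $\Mbar_{g,r}$. As $\mathcal G\to X$ is \'etale, a lift $\mathfrak X\to\mathcal G$ extends uniquely along any infinitesimal deformation of $\mathfrak X$. Hence $\Sp_{g,r}\to\mathfrak M^{\mathrm{tw}}$ is \'etale, and (b) gives smoothness and flatness.

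The degree is the number of objects over a smooth curve $(X;x_1,\dots,x_r)$, each weighted by $1/|\mathrm{Aut}|$. Write $\kappa_i=(c_{ij})_j$ with $0\le c_{ij}<m_j$. The curve $\mathfrak X$ is the root stack whose order at $x_i$ is the order of $\kappa_i$. A lift is a tuple of line bundles $L_j$ on $\mathfrak X$ with isomorphisms $L_j^{m_j}\cong\gamma^*\omega^{b_j}$. It has invariants $\vec\kappa$ exactly when $L_j=\gamma^*M_j\bigl(\sum_i\frac{c_{ij}}{m_j}x_i\bigr)$ for line bundles $M_j$ on $X$. So we are counting roots
\[ M_j^{m_j}\cong\omega^{b_j}\Bigl(-\sum_ic_{ij}x_i\Bigr). \]
They exist if and only if each $m_j$ divides the degree of the right-hand side. This means $\sum\kappa_i=(2g-2+r)\delta=r\delta$. (As $2\delta=0$, the condition does not depend on the sign convention for the $\kappa_i$.) In that case there are $\prod m_j^{2g}=|Z|^{2g}$ isomorphism classes, each with automorphism group $\prod\mu_{m_j}=Z$.
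\end{proof}

By \eqref{product}, the stack of $G$-do'pers of radii $\vec a=((\rho_i,\kappa_i))_i\in\Delta^r$ is finite and flat over $\Mbar_{g,r}$, of degree
\[ d_g(\vec a):=n_g(\vec\rho\,)\,s_g(\vec\kappa). \]

\subsection{The virtual fundamental class}\label{ss:vir}

\begin{proof}[Proof of Theorem \ref{A}]
Finite flatness, properness and the assertion on automorphisms follow from \eqref{product}, Theorem \ref{flat} and Proposition \ref{spin}. The same results show that $\Zz_{G,g,r}$ is regularly embedded, with codimension $N$, in the pull-back to $\Sp_{g,r}$ of the stack of all $G_\adj$-opers. This pull-back is smooth of dimension $3g-3+r+N$. Next, $n_0(\varepsilon,\varepsilon,\varepsilon)=1$ by Proposition \ref{tail}, since $w_0\crho=-\crho$ gives $\varepsilon^\vee=\varepsilon$. Proposition \ref{glue} then yields $n_g(\varepsilon,\dots,\varepsilon)\ge1$ by induction on $3g-3+r$. So $d_g(\beps,\dots,\beps)>0$, and the stack is nonempty.

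The regular embedding presents the cotangent complex $L$ of $\Zz_{G,g,r}$ as a complex of vector bundles in degrees $-1$ and $0$, of rank $3g-3+r$. So $\mathrm{id}_L$ is a perfect obstruction theory in the sense of \cite{BF}. The normal cone of a regular embedding is the whole normal bundle, so the associated virtual class is the fundamental class.

Let $E\to L$ be any perfect obstruction theory of the same rank. Its cone is locally a complex of vector bundles in degrees $-2,-1,0$ which is exact in degrees $-1$ and $0$. Its remaining cohomology is thus a vector bundle, of rank $\operatorname{rk}L-\operatorname{rk}E=0$. Hence $E\to L$ is an isomorphism.
\end{proof}

In \cite[\S4]{W}, the class $[\Zz_{G,g,r}]^{\mathrm{vir}}$ is defined by such an obstruction theory when $G$ is adjoint, and by flat pull-back from $G_\adj$ in general. In both cases it is therefore the fundamental class.

\subsection{The axioms and semisimplicity}\label{ss:tqft}

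\begin{proof}[Proof of Theorem \ref{B}]
The class $\prod\mathrm{ev}_i^*(e_{a_i})$ is the characteristic function of the locus of radii $\vec a$. The fundamental class of this locus pushes forward to $d_g(\vec a)[\Mbar_{g,r}]$, and the cycle map commutes with proper push-forward. Hence
\[ \Lambda_{G,g,r}(e_{a_1}\otimes\dots\otimes e_{a_r})=d_g(\vec a)\in H^0(\Mbar_{g,r},\Ql). \]
These numbers are symmetric in the $a_i$ and satisfy
\begin{align*}
d_0(a,b,\beps)&=|Z|^{-1}\ \text{ if }b=a^\vee,\text{ and }0\text{ otherwise},\\
d_g(\vec a,\beps)&=d_g(\vec a),\\
d_{g_1+g_2}(\vec a_1,\vec a_2)&=|Z|\sum_{b\in\Delta}d_{g_1}(\vec a_1,b)\,d_{g_2}(b^\vee,\vec a_2),\\
d_{g+1}(\vec a)&=|Z|\sum_{b\in\Delta}d_g(\vec a,b,b^\vee).
\end{align*}
Indeed, $n_g$ satisfies these identities with $1$ in place of $|Z|$, by Propositions \ref{glue} and \ref{tail}. The explicit function $s_g$ satisfies them as written, because $2\delta=0$: at most one term of the first sum is nonzero, and the $|Z|$ terms of the second sum are equal.

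The first identity shows that $\eta$ is symmetric and nondegenerate, with inverse $|Z|\sum_be_b\otimes e_{b^\vee}$. Pull-backs preserve constants. So the other three identities are exactly the axioms of a cohomological field theory for the forgetful map and the two gluing maps.

We thus have a $2$d TQFT. Its commutative Frobenius algebra has unit $e_{\beps}$ and product
\[ e_a\cdot e_b=|Z|\sum_{c\in\Delta}d_0(a,b,c^\vee)\,e_c. \]
By \eqref{dual} and the formula for $s_0$, we have $d_0(a,b,c^\vee)=d_0(a^\vee,c,b^\vee)$. So the rational matrix of multiplication by $e_a$ is the transpose of that of $e_{a^\vee}$, with which it commutes. It is therefore a normal matrix, and its minimal polynomial is squarefree. These commuting matrices are then simultaneously diagonalizable over $\Ql$. Hence the algebra $\mcV$ is reduced, i.e., a product of copies of $\Ql$.
\end{proof}

\section{A non-reduced scheme of dormant opers}\label{s:example}

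This section proves Theorem \ref{C}; nothing above depends on it. We write down a Fuchsian equation whose solutions are polynomials when its accessory parameter satisfies a quadratic equation. In characteristic zero such schemes are reduced by \cite{MTV}. We choose a prime dividing the discriminant.

\subsection{An equation of order three}
Let $x$ be the coordinate on $\mathbb{P}^1$, let $\theta=x\partial_x$, and let $z$ be a parameter. Put
\[ P(a)=a(a-2)(a-7),\qquad Q(a)=-2a^3+21a^2-46a+z, \]
\begin{align*}
L_z&:=P(\theta)+xQ(\theta)+x^2P(\theta-1)\\
&\phantom{:}=(1-x)^2\theta^3-3(1-x)(3-4x)\theta^2+(14-46x+35x^2)\theta+zx-24x^2.
\end{align*}
The second expression shows that $L_z$ has only regular singularities, located at $0,1,\infty$. Its companion matrices with respect to local frames therefore define a family of $\mathrm{PGL}_3$-opers on $X=(\mathbb{P}^1;0,1,\infty)$, parametrized by $z$.

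For $a\in\{0,2,7\}$, put $y_a=P(a+1)x^a-Q(a)x^{a+1}$. Since $P(a)=0$,
\[ L_zy_a=\bigl(P(a-1)P(a+1)-Q(a)Q(a+1)\bigr)x^{a+2}. \]
The values involved are as follows.
\[
\begin{array}{c|cccc}
a&P(a-1)&P(a+1)&Q(a)&Q(a+1)\\\hline
0&-24&6&z&z-27\\
2&6&-12&z-24&z-3\\
7&-24&48&z+21&z-48
\end{array}
\]
In all three cases, we obtain
\begin{equation}\label{sol}
L_zy_a=-(z^2-27z+144)\,x^{a+2}.
\end{equation}

\subsection{Reduction modulo $17$}

\begin{proof}[Proof of Theorem \ref{C}]
In characteristic $17$ we have $z^2-27z+144=(z-5)^2$. Put $R=k[z]/((z-5)^2)$. By \eqref{sol}, the polynomials $y_0,y_2,y_7$ are solutions of $L_z$ over $R$. The lowest coefficient of their Wronskian is, up to sign, $(6\cdot12\cdot48)(2\cdot7\cdot5)$, which is a unit. So the connection has a horizontal basis over $R((x))$, and its $p$-curvature vanishes. We obtain a morphism $\Spec R\to\Dor(X)$.

This tangent vector is nonzero. Indeed, write $x^{-3}(1-x)^{-2}L_z=\partial_x^3+q_1\partial_x^2+q_2\partial_x+q_3$. The parameter $z$ occurs only in $q_3$, through the summand $zx^{-2}(1-x)^{-2}$. The substitution $\partial_x\mapsto\partial_x-q_1/3$ removes the second-order term, and changes neither the $\mathrm{PGL}_3$-oper nor this dependence on $z$. Up to signs, the two remaining coefficients are the coordinates of the normal form for $V=kE_{12}\oplus kE_{13}$. So the normal form is not constant over $R$.

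The finite scheme $\Dor(X)=\Zz_{G,0,3}$ thus has a nonzero tangent vector, and is not reduced. By Proposition \ref{tail}, it is an open and closed subscheme of the fiber of $\Zz_{G,0,r}$ over every smooth $r$-pointed rational curve. None of these fibers is reduced, so the finite morphism $\pi$ is not generically \'etale.
\end{proof}

\end{document}
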